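# Optimal matching condition for broadband quantum transduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized matching condition determines when an $N$-stage quantum transducer converts one frequency with unit efficiency. It leaves open which matched device carries the most quantum information. We solve this problem for the two-way quantum capacity at every $N$, allowing arbitrary detunings and intrinsic losses. For chains whose input mode has coupling $g$, the maximum is $(2g/\ln2)\sqrt{1+2\cos[\pi/(N+2)]}$, and only the maximally flat design attains it. This proves the two-way part of a conjecture of Wang, Li, and Jiang. For passive networks on an arbitrary graph, the maximum is $(2\sqrt3\,g/\ln2)[1+2/(N+1)^2]^{-1/2}$, attained by a cross-coupled design that beats every chain for $N\ge2$. In both cases all $N+2$ roots of the matching determinant must coincide. For the one-way capacity, we disprove the conjecture for all large $N$ and find the optimum through order $N^{-2}$.

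---

Quantum networks need transducers that carry states between microwave processors and optical links [1,2]. A useful transducer must be efficient over a wide band, while the coherent coupling between its modes is usually a scarce resource.

Wang, Zhang, and Jiang [3] described direct transducers as chains of $N+2$ bosonic modes. They showed that, when the intermediate modes are lossless, unit internal efficiency at a given frequency follows from the vanishing of a determinant $M_N$. Wang, Li, and Jiang [4] then ranked the matched chains by their continuous-time quantum capacities, a type of metric now also used to assess experiments [5]. They conjectured that, under a bound on the couplings, the maximally flat (Butterworth) chain maximizes both the one-way and the two-way capacity for every $N$. Their evidence was numerical and reached $N=5$, with resonance and mirror symmetry assumed for $N\ge2$.

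In circuit theory, broadband matching is governed by the sum rules of Bode and Fano [6,7]. Churilov [8] recently applied this approach to quantum memories and found the best worst-case reflection on a fixed band when the number of resonators is unlimited. Sum rules alone do not determine what a given finite number of modes can achieve.

In this Letter, we extend the matching condition from a single frequency to the whole spectrum, and from chains to arbitrary passive networks. The new ingredients are two sharp inequalities for rational functions of fixed degree. Together with Fano's sum rules, they give the exact maximal two-way capacity for every $N$ and identify the optimal responses. Complete proofs are in the Supplemental Information (SI).

***Model of $N$-stage transduction on an arbitrary graph.*** Consider $n=N+2$ modes with

$$\hat H=\sum_{j,l=1}^{n}h_{jl}\,\hat m_j^\dagger\hat m_l ,\qquad h=h^\dagger. \tag{1}$$

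The input mode is $\hat a=\hat m_1$ and the output mode is $\hat b=\hat m_n$. Mode $j$ decays at total rate $\kappa_j\ge0$, and $\Gamma=\mathrm{diag}(\kappa_1,\dots,\kappa_n)$. The rates $\kappa_a=\kappa_1$ and $\kappa_b=\kappa_n$ include the port couplings $\kappa_{a,\rm ex}$ and $\kappa_{b,\rm ex}$. All other decay is intrinsic loss. A chain has tridiagonal $h$, with $h_{j,j+1}=g_j$. The only resource we constrain is the total coupling of the input mode,

$$g_a^2=\sum_{l\ne1}|h_{1l}|^2,$$

which equals $g_1^2$ for a chain.

With $G=(\omega-h+i\Gamma/2)^{-1}$, the efficiency and the internal reflection coefficient are

$$\eta[\omega]=\kappa_{a,\rm ex}\kappa_{b,\rm ex}|G_{n1}|^2,\qquad r[\omega]=1-i\kappa_aG_{11}=\frac{M(\omega)}{D(\omega)}. \tag{2}$$

Here $D=\det(\omega-h+i\Gamma/2)$, and $M$ is the same determinant with the sign of $\kappa_a$ reversed. For a chain with lossless intermediate modes, $i^nM^*$ is the determinant $M_N$ of Ref. [3]. Conservation of photon flux gives

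$$1-|r|^2=\kappa_a\sum_{j\ge2}\kappa_j|G_{j1}|^2\ \ge\ \eta, \tag{3}$$

with equality if there is no intrinsic loss. We assume $\eta\not\equiv0$.

Following Ref. [4], we integrate the one-way [9] and two-way [10] capacities of the pure-loss channel over frequency:

$$Q_1=\int\max\Big\{\log_2\frac{\eta}{1-\eta},0\Big\}\frac{d\omega}{2\pi},\qquad Q_2=\int\log_2\frac1{1-\eta}\,\frac{d\omega}{2\pi}. \tag{4}$$

Thermal noise can only lower the capacities, so our upper bounds also hold at finite temperature.

The $0$-stage case shows what single-frequency matching leaves undecided. Every resonant device with no intrinsic loss and $\kappa_a\kappa_b=4g_a^2$ satisfies $M(0)=0$. Its second root is $i(\kappa_a-\kappa_b)/2$, and Eq. (5) below gives $Q_2\ln2=\min(\kappa_a,\kappa_b)$. A perfectly matched transducer can therefore have an arbitrarily small capacity. The capacity depends on all the roots of $M$, including the complex ones.

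***Sum-rule interpretation for broadband matching.*** Choose the rotating frame with $h_{11}=0$, and define the moments $\mu_l[f]=\int\omega^lf\,d\omega/2\pi$. Let $f_r=-\ln|r|^2$, and let $x_j+iy_j$ be the roots of $M$ with $y_j>0$. In these variables Fano's sum rules [7] read

$$\kappa_a=\mu_0[f_r]+\sum_j2y_j, \tag{5}$$

$$\kappa_ag_a^2-\frac{\kappa_a^3}{12}=\mu_2[f_r]+\sum_j\Big(2x_j^2y_j-\frac23y_j^3\Big). \tag{6}$$

The first says that a high capacity requires a large port rate. The second says that a large port rate requires a large coupling.

Now set $f=-\ln(1-\eta)$, so that $Q_2\ln2=\mu_0[f]$. Equations (3), (5), and (6) imply, for any $0\le c\le1/6$,

$$\mu_2[f]\ge c\,\mu_0[f]^3\quad\Longrightarrow\quad Q_2\le\frac{Q_\infty}{\sqrt{1+12c}},\qquad Q_\infty\equiv\frac{2\sqrt3\,g_a}{\ln2} \tag{7}$$

(SI, Sec. I). The choice $c=0$ shows that $Q_\infty\approx5g_a$, the large-$N$ value of the maximally flat family [4], bounds every network of the form (1). To find the optimum at finite $N$, we need the best constant $c$ for $n$ modes.

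***Optimal matching condition.*** For chains the best constant is $c=\sin^3\theta/(3\sin3\theta)$, where $\theta=\pi/2n$ (SI, Sec. II). Hence every $N$-stage chain, with any detunings, losses, and remaining couplings, obeys

$$Q_2\le\frac{2g_a}{\ln2}\sqrt{1+2\cos\frac{\pi}{N+2}}. \tag{8}$$

Equality holds only for the maximally flat chain. This chain has equal detunings, no intrinsic loss, and [4]

$$\kappa_a=\kappa_b=2g_a\sqrt{\frac{\sin3\theta}{\sin\theta}},\qquad g_j^2=\frac{g_a^2\,\sin\theta\,\sin3\theta}{\sin[(2j-1)\theta]\,\sin[(2j+1)\theta]}. \tag{9}$$

Since all $g_j\le g_a$, this proves the two-way conjecture of Ref. [4]. The statement is stronger than the conjecture, because it allows losses and bounds only one coupling.

For arbitrary networks the best constant is $c=1/[6(n-1)^2]$ (SI, Sec. III). Hence every $N$-stage network obeys

$$Q_2\le\frac{2\sqrt3\,g_a}{\ln2}\,\frac{N+1}{\sqrt{(N+1)^2+2}}. \tag{10}$$

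Equality holds if and only if

$$\frac{\eta[\omega]}{1-\eta[\omega]}=\frac{y^4}{4}\,U_N(y)^2,\qquad y=\frac{\Omega}{\omega-\omega_c},\qquad \Omega^2=\frac{12g_a^2}{(N+1)^2+2}. \tag{11}$$

Here $\omega_c$ is the center frequency and $U_N$ is the Chebyshev polynomial of the second kind. For every $N$, this response is realized by a network with no intrinsic loss, port rates $\kappa_a=\kappa_b=(N+1)\Omega$, and no coupling larger than $g_a$ (SI, Sec. IV).

In both classes, optimality forces

$$M(\omega)=(\omega-\omega_c)^{N+2}. \tag{12}$$

Thus the matching condition of Ref. [3] must hold with the highest possible multiplicity. The two optima differ in their transmission zeros. A chain has none at finite frequency, while the optimal network places one at each nonzero root of $U_N(y)$.

For $N=0$ and $N=1$, Eq. (11) is the maximally flat response. For $N\ge2$ it is not, so the optimal network strictly outperforms every chain (Table I). The gains in the table are below one percent, so little is lost by using a chain.

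**TABLE I.** Maximal value of $Q_2\ln2/g_a$.

| $N$ | 0 | 1 | 2 | 3 | $\infty$ |
|---|---|---|---|---|---|
| Chain | $2$ | $2\sqrt2$ | $2\sqrt{1+\sqrt2}\approx3.108$ | $1+\sqrt5\approx3.236$ | $2\sqrt3$ |
| Network | $2$ | $2\sqrt2$ | $6\sqrt{3/11}\approx3.133$ | $4\sqrt6/3\approx3.266$ | $2\sqrt3$ |

For $N=2$, an optimal device is a resonant ring of four modes with

$$h_{12}=h_{34}=\tfrac{2\sqrt2}{3}\Omega,\qquad h_{23}=\tfrac23\Omega,\qquad h_{14}=-\tfrac16\Omega,\qquad\kappa_a=\kappa_b=3\Omega .$$

Direct expansion gives $M=\omega^4$, $g_a^2=11\Omega^2/12$, and $Q_2=3\Omega/\ln2$.

***Tuning the roots for one-way communication.*** Frequencies with $\eta\le1/2$ contribute nothing to $Q_1$, so a steep band edge becomes valuable. We can steepen the edge by moving a vanishing fraction of the roots of $M$ away from $\omega_c$, at almost no cost in $Q_2$. At fixed $g_a$ this gives (SI, Sec. V)

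$$\sup_{\rm chains}\frac{Q_1}{Q_\infty}=1-\frac{\pi^2}{6n^2}+O(n^{-9/4}),\qquad\sup_{\rm networks}\frac{Q_1}{Q_\infty}=1-\frac1{n^2}+O(n^{-5/2}). \tag{13}$$

Both formulas remain true if every coupling is required to be at most $g_a$. The maximally flat chain has $Q_1=Q_2\sin\theta/\theta$ [4], that is,

$$\frac{Q_1^{\rm MF}}{Q_\infty}=1-\frac{5\pi^2}{24n^2}+O(n^{-4}). \tag{14}$$

Because $5/24>1/6$, the one-way conjecture is false for all sufficiently large $N$. Our argument does not locate the smallest such $N$, and it does not conflict with the numerical evidence for $N\le5$.

***Conclusion and outlook.*** We have determined the best matching of an $N$-stage transducer over its entire spectrum, as measured by the two-way capacity, both for chains and for arbitrary passive networks. We have also settled the conjecture of Ref. [4]: it holds for two-way communication and fails for one-way communication. The exact one-way optimum at finite $N$ remains open, as does the optimum when the limiting coupling lies in the interior of the device. Schemes that use squeezing or entanglement assistance [11] are outside our model.

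---

# Supplemental Information

For a polynomial $p$, write $p^*(\omega)=\overline{p(\bar\omega)}$. We use two classical facts [12].

- **Spectral factorization.** A polynomial that is nonnegative on the real axis equals $|p|^2$ there, for some $p$ with all roots in the closed lower half-plane.
- **Hermite–Biehler theorem.** For real polynomials $E$ and $O$, the roots of $E+iO$ all lie in one open half-plane, upper or lower, if and only if $E$ and $O$ have real, simple, strictly interlacing roots.

## I. Sum Rule Derivation

Set $h_{11}=0$ and write $\kappa=\kappa_a$. Let $v=(h_{21},\dots,h_{n1})^T$, and let primes denote deletion of the first row and column. Eliminating modes $2,\dots,n$ gives

$$r=\frac{X-i\kappa/2}{X+i\kappa/2},\qquad X=\omega-v^\dagger\Big(\omega-h'+\tfrac i2\Gamma'\Big)^{-1}v=\omega-\frac{g_a^2}{\omega}+O(\omega^{-2}). \tag{S1}$$

In the upper half-plane $\mathrm{Im}\,X>0$, so $r$ is analytic there with $|r|<1$. At large $\omega$,

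$$i\ln r=2\arctan\frac{\kappa}{2X}=\frac\kappa\omega+\frac{\kappa g_a^2-\kappa^3/12}{\omega^3}+O(\omega^{-4}). \tag{S2}$$

Equation (3) follows from $G-G^\dagger=-iG^\dagger\Gamma G$. Since $G_{j1}=O(\omega^{-2})$ for $j\ge2$, it gives $0\le f\le f_r=O(\omega^{-4})$.

Remove the roots $z_j=x_j+iy_j$ in the upper half-plane with a Blaschke product. The remaining rational function is determined by its modulus on the real axis, so

$$i\ln r(\omega)=\int\frac{f_r(x)}{\omega-x}\frac{dx}{2\pi}+i\sum_j\ln\frac{\omega-z_j}{\omega-\bar z_j}. \tag{S3}$$

As $\omega\to i\infty$, the coefficient of $\omega^{-l}$ on the right is $\mu_{l-1}[f_r]+(2/l)\sum_j\mathrm{Im}\,z_j^l$ for $l\le3$. Comparison with Eq. (S2) gives Eqs. (5) and (6).

Let $q=\mu_0[f]$. Equation (5) gives $\sum_j2y_j\le\kappa-q$, and therefore $\sum_j(2y_j)^3\le(\kappa-q)^3$. If $\mu_2[f]\ge cq^3$, Eq. (6) yields

$$\kappa g_a^2\ge cq^3+\frac{\kappa^3-(\kappa-q)^3}{12}.$$

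This rearranges to

$$g_a^2-\Big(\frac1{12}+c\Big)q^2\ \ge\ \frac{q(\kappa-q)}{\kappa}\Big[\frac{\kappa-q}4+\Big(\frac16-c\Big)q\Big]\ \ge\ 0 \tag{S4}$$

for $c\le1/6$, which proves Eq. (7).

Equality forces $\kappa=q$. Then $M$ has no roots in the upper half-plane and $f=f_r$, by Eq. (5). Equation (6) then gives $\mu_2[f]=cq^3$.

Finally, Cramer's rule gives $\eta=|Z|^2/|D|^2$ with $\deg Z\le n-2$. For a chain, $Z$ is constant. Factoring $|D|^2-|Z|^2=|P|^2$, with $P$ monic of degree $n$, gives

$$f=\ln\Big(1+\frac{|Z|^2}{|P|^2}\Big). \tag{S5}$$

When $f=f_r$, we have $|P|=|M|$ on the real axis.

## II. Moment Inequality for Chains

We prove that, for constant $Z\neq0$ and any monic $P$ of degree $n\ge2$,

$$\mu_2[f]\ge\frac{\sin^3\theta}{3\sin3\theta}\,\mu_0[f]^3, \tag{S6}$$

with equality only for $P=\omega^n$.

Define

$$u(\omega)=\frac1n\ln\frac{|Z|}{|P(\omega)|},\qquad\ell(v)=\big|\{\omega:u>v\}\big|,\qquad A(v)=\int(u-v)_+\,d\omega=\int_v^\infty\ell(t)\,dt .$$

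**Step 1: $A(v)\le\ell(v)$.** The set $\{u>v\}$ is a finite union of bounded intervals, with $u=v$ at their endpoints. Map one interval affinely onto $(-1,1)$. In the new variable,

$$u-v=\frac1n\sum_z\Big[\frac12\ln|1-z^2|-\ln|\omega-z|\Big],$$

where $z$ runs over the roots of $P$. For $z=x+iy$, the mean of the bracket over $(-1,1)$ is

$$1-\frac x2\ln\Big|\frac{z+1}{z-1}\Big|+\frac y2\arg\frac{z+1}{z-1}.$$

The logarithm has the sign of $x$. For $y\neq0$, the principal argument has the sign of $-y$. Hence the mean is at most $1$, with equality only for $z=0$. Summing over the intervals proves the claim.

Since $A'=-\ell$ almost everywhere, $e^vA(v)$ is nonincreasing.

**Step 2: second moments of the level sets.** On any set of length $\ell$, the integral of $\omega^2$ is at least $\ell^3/12$. Therefore

$$\int\omega^2(u-v)_+\,d\omega\ \ge\ \frac1{12}\int_v^\infty\ell^3\,dt\ \ge\ \frac1{12}\int_v^\infty A^2\ell\,dt=\frac{A(v)^3}{36}. \tag{S7}$$

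**Step 3: comparison.** We have $f=\Phi(u)$ with $\Phi(u)=\ln(1+e^{2nu})=\int\Phi''(v)(u-v)_+\,dv$ and $\Phi''>0$. Thus

$$2\pi\mu_0=\int\Phi''A\,dv,\qquad2\pi\mu_2\ge\frac1{36}\int\Phi''A^3\,dv .$$

Choose $A_0=Ce^{-v}$ with $\int\Phi''A_0=\int\Phi''A$. The ratio $A/A_0$ is nonincreasing, so there is a $v_0$ with $A\ge A_0$ for $v<v_0$ and $A\le A_0$ for $v>v_0$. By convexity of the cube and monotonicity of $A_0$,

$$A^3-A_0^3\ \ge\ 3A_0^2\,(A-A_0)\ \ge\ 3A_0(v_0)^2\,(A-A_0).$$

Integrating against $\Phi''$ gives $\int\Phi''A^3\ge\int\Phi''A_0^3$.

For $P=\omega^n$ we have $A=\ell\propto e^{-v}$, and every step above is an equality. So $P=\omega^n$ minimizes $\mu_2/\mu_0^3$. For $f=\ln(1+\omega^{-2n})$, the standard integrals $\mu_0=1/\sin\theta$ and $\mu_2=1/(3\sin3\theta)$ give Eq. (S6).

Conversely, equality in Eq. (S7) requires the level sets to be intervals centered at the origin, with every root at their midpoint. This forces $P=\omega^n$.

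**The capacity bound.** The constant in Eq. (S6) satisfies $c\le1/6$, because $\sin^2\theta\le1/2$. It also satisfies $1+12c=3/[1+2\cos(\pi/n)]$. Equation (7) therefore gives Eq. (8).

At equality, $\eta=1-|r|^2$, which by Eq. (3) excludes intrinsic loss in a connected chain. Moreover $M=\omega^n$ and $|D|^2=\omega^{2n}+|Z|^2$, with $|Z|$ fixed by $q$. This determines $r$, and hence $X$. The continued fraction of $X$ then determines all the chain parameters. The chain (9) attains the bound [4], so it is the unique optimum, up to a common frequency shift and the phases of the modes.

## III. Moment Inequality for Arbitrary Networks

Let $\mathcal F_n$ be the set of functions (S5) with $Z\ne0$ and $\deg Z+2\le\deg P\le n$. We prove that

$$\mu_2[f]\ge\frac{\mu_0[f]^3}{6(n-1)^2}\qquad(f\in\mathcal F_n), \tag{S8}$$

with equality only for rescalings in $\omega$ of

$$f_n(\omega)=\ln\Big[1+\tfrac14y^4U_{n-2}(y)^2\Big],\qquad y=1/\omega .$$

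The ratio $\mu_2/\mu_0^3$ is invariant under such rescalings. We show that it has a minimizer and then solve the stationarity conditions.

**Step 1: existence.** Take a minimizing sequence $f^{(j)}$ with $\mu_0=1$. The probability measures $f^{(j)}dx/2\pi$ have bounded second moments. A subsequence therefore converges weakly to a probability measure $\nu$, whose second moment is at most the infimum.

By spectral factorization and the representation (S3), the functions

$$\rho_j(\omega)=\exp\Big[-i\int\frac{f^{(j)}(x)}{\omega-x}\frac{dx}{2\pi}\Big]$$

are rational of degree at most $n$. They converge locally uniformly in the upper half-plane to $\rho=\exp[-i\int d\nu(x)/(\omega-x)]$. Normalizing the coefficient vectors and passing to a further subsequence shows that $\rho$ is also rational of degree at most $n$.

In the upper half-plane, $\rho$ has no zeros and $|\rho|\le1$. Also $\rho(\infty)=1$. Uniqueness of the Poisson representation gives $2\pi\,d\nu=f\,dx$ with $f=-\ln|\rho|^2$. The rational function $1-|\rho|^2$ is nonnegative and vanishes at infinity, so it does so to even order. The finite second moment excludes order two. Hence $f\in\mathcal F_n$ is a minimizer.

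Write $\rho=P/D$ in lowest terms, with $P$ and $D$ monic of degree $m\le n$. The roots of $D$ lie in the open lower half-plane and those of $P$ in the closed one. We have $|D|^2=|P|^2+|Z|^2$ with $Z\neq0$ and $\deg Z\le m-2$. In particular, $Z$ does not vanish at any real root of $P$.

Rescale $\omega$ so that $\mu_2/\mu_0=1/6$. Stationarity of $\mu_2/\mu_0^3$ then reads

$$\int w\,\delta f\,d\omega=0,\qquad w=1-2\omega^2 .$$

**Step 2: varying $Z$.** Here $\delta f=2\,\mathrm{Re}(Z\,\overline{\delta Z})/|D|^2$. Therefore $Y=wZ$ satisfies

$$\int\frac{Yp}{|D|^2}\,d\omega=0\qquad\text{for all polynomials }p\text{ with }\deg p\le m-2 .$$

These $m-1$ conditions are independent, because their Gram matrix is positive definite. Their solutions $Y$ of degree at most $m$ thus form a two-dimensional space. Contour integration shows that both $D$ and $D^*$ are solutions, so $wZ=\alpha D+\beta D^*$. Evaluating at a root of $w$ gives $|\alpha|=|\beta|\ne0$.

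After multiplying $Z$ by a phase, we can therefore write

$$e^{i\psi}D=E+iO,\qquad wZ=\lambda E,\qquad\lambda>0, \tag{S9}$$

where $E$, $O$, and $Z$ are real polynomials. By the Hermite–Biehler theorem, $E$ has only real roots. The same is then true of $Z$.

**Step 3: varying a root of $P$.** Moving one root $z$ gives $\delta f=2(Z^2/|D|^2)\,\mathrm{Re}[\delta z/(\omega-z)]$. Define

$$I(z)=\int\frac{wZ^2}{|D|^2}\frac{d\omega}{\omega-z}.$$

By Eq. (S9), $wZ/|D|^2=(\lambda/2)\,[(E+iO)^{-1}+(E-iO)^{-1}]$. For $\mathrm{Im}\,z<0$, close the contour in the upper half-plane for the first term and in the lower half-plane for the second. This gives

$$I(z)=-\frac{i\pi\lambda Z(z)}{E(z)-iO(z)}. \tag{S10}$$

At a nonreal root of $P$, stationarity requires $I(z)=0$. This is impossible, since $Z$ has only real roots. So all the roots of $P$ are real.

Now move a root $x$ along the real axis. Differentiating the logarithmic singularity produces a principal value, so stationarity requires

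$$0=\mathrm{Re}\,I(x-i0)=\frac{\pi\lambda Z(x)O(x)}{|D(x)|^2}.$$

Since $Z(x)\ne0$, every root of $P$ is a root of $O$.

**Step 4: solving the conditions.** From $P^2=E^2+O^2-Z^2$ and Eq. (S9),

$$P^2-O^2=Z^2\,\frac{w^2-\lambda^2}{\lambda^2}.$$

At a root $x$ of $P$, the left side vanishes to at least second order, while $Z(x)\ne0$. Hence $w(x)=\pm\lambda$ and $w'(x)=0$, which give $x=0$ and $\lambda=1$. It follows that

$$P=\omega^m,\qquad O^2=\omega^{2m}+4\omega^2(1-\omega^2)Z^2 .$$

Define the polynomials $T(y)=y^mO(1/y)$ and $S(y)=2y^{m-2}Z(1/y)$. Since $Z(0)\ne0$, the degree of $S$ is $m-2$. They satisfy the Pell equation

$$T^2-(y^2-1)S^2=1 .$$

Its solution is classical. Differentiation shows that $S$ divides $TT'$, and hence $T'$. Comparing degrees and leading coefficients gives $T'=\pm(m-1)S$. This is Chebyshev's differential equation, so $T=\pm T_{m-1}$ and $S=\pm U_{m-2}$. Since $Z/P=y^2S/2$, the minimizer is $f_m$.

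**Step 5: the moments of $f_m$.** For any $m\ge2$, put $k=m-1$ and

$$W(y)=\Big(1-\frac{y^2}2\Big)U_{k-1}(y)+iT_k(y).$$

On the real axis $|W|^2=e^{f_m}$. The real and imaginary parts of $W$ have strictly interlacing real roots, so all roots of $W$ lie in one half-plane. The function $\rho$ associated with $f_m$ is therefore $W(0)/W(1/\omega)$ or its conjugate.

For $y=\cos\phi$, we have $T_k=\cos k\phi$ and $U_{k-1}=\sin k\phi/\sin\phi$. Also $(1-y^2/2)/\sqrt{1-y^2}=1+O(y^4)$. Hence $W/W(0)=e^{ik\arcsin y}+O(y^4)$. The sign is fixed by $\mu_0>0$, so

$$i\ln\rho=ky+\frac k6y^3+O(y^4).$$

Thus $\mu_0[f_m]=k$ and $\mu_2[f_m]=k/6$. The ratio $1/(6k^2)$ is smallest at $m=n$, which proves Eq. (S8) and its equality case.

Equation (7) now gives Eq. (10), and its equality case gives Eq. (11). At equality, $1-\eta=|r|^2$ vanishes to order $2n$ at $\omega_c$, which gives Eq. (12).

## IV. Network Realization

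The construction here is the even–odd form of classical lossless synthesis [13]. We include it in order to control the couplings.

Let $P$ be monic of degree $n$ with real roots $z_j$. Let $Z\neq0$ be real, coprime to $P$, and of degree at most $n-2$. Factor

$$P+iZ=D_+^*D_-,$$

where $D_\pm$ are monic with roots in the open lower half-plane. The coefficient of $\omega^{n-1}$ on the left is real. The roots of $D_+$ and of $D_-$ therefore have the same sum of imaginary parts, which we call $-\kappa/2$.

By the Hermite–Biehler theorem and the continued-fraction expansion of interlacing polynomials,

$$D_\pm=\det\big(\omega-J_\pm+\tfrac{i}{2}\kappa\,e_\pm e_\pm^\dagger\big),$$

where $J_\pm$ are real symmetric tridiagonal matrices with first basis vectors $e_\pm$. Take $h=J_+\oplus J_-$, and attach ports of rate $\kappa$ to the modes $a,b=(e_+\pm e_-)/\sqrt2$. The two sectors have reflection coefficients $D_\pm^*/D_\pm$. Their half-sum and half-difference are

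$$r=\frac{P}{D_+D_-},\qquad t=\frac{iZ}{D_+D_-}.$$

This network has $M=P$ and $\eta/(1-\eta)=Z^2/P^2$. It has the same reflection at both ports.

Suppose that $f$ is even. The $\omega^{-2}$ term of Eq. (S3) then gives $h_{11}=0$. Equations (5) and (6) become

$$\kappa=\mu_0,\qquad g_a^2=\frac{\mu_0^2}{12}+\frac{\mu_2}{\mu_0}, \tag{S11}$$

and mode $b$ has the same total coupling $g_a$. For the response (11), we have $\mu_0=(N+1)\Omega$ and $\mu_2=(N+1)\Omega^3/6$. So the bound (10) is attained.

The matrix $h+i\kappa(aa^\dagger-bb^\dagger)/2$ has eigenvalues $z_j$. The trace of its square gives $\mathrm{tr}\,h^2=\kappa^2/2+\sum_jz_j^2$, and hence

$$\sum_{j<l}|h_{jl}|^2\le\frac{\kappa^2}4+\frac12\sum_jz_j^2 . \tag{S12}$$

If $P=\omega^n$, the squared couplings among the intermediate modes therefore sum to at most

$$\frac{\kappa^2}4-2g_a^2+|h_{1n}|^2=g_a^2-\frac{3\mu_2}{\mu_0}+|h_{1n}|^2 . \tag{S13}$$

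At large $\omega$, $\omega^2|t|\to\kappa|h_{1n}|$. For the response (11) this gives $|h_{1n}|\le\Omega/2$, while $3\mu_2/\mu_0=\Omega^2/2$. No coupling exceeds $g_a$.

If $Z$ is constant, the network is a chain in a suitable basis. To see this, let $K=h-i\Gamma/2$. Since $|t|$ decays exactly as $|\omega|^{-n}$, we have $b^\dagger K^la=0$ for $l<n-1$ and $b^\dagger K^{n-1}a\ne0$. Orthonormalizing $a,Ka,\dots,K^{n-1}a$ thus gives a basis that starts with $a$ and ends with $b$. In this basis $\Gamma$ is diagonal, and $h$ is both Hessenberg and Hermitian, hence tridiagonal.

## V. Optimal One-Way Capacity

The upper bounds in Eq. (13) follow from $Q_1\le Q_2$ and Eqs. (8) and (10).

For the lower bounds we use Sec. IV with $R=Z/P$, and rescale frequencies at the end to fix $g_a$. By Eq. (S11),

$$\frac{Q_1}{Q_\infty}=\Big(1+\frac{12\mu_2}{\mu_0^3}\Big)^{-1/2}\Big(1-\frac{\epsilon}{\mu_0}\Big),\qquad\epsilon=\int\ln\big(1+\min\{R^2,R^{-2}\}\big)\frac{d\omega}{2\pi}. \tag{S14}$$

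The integrand of $\epsilon$ never exceeds $\ln2$.

**Chains.** Let $d=\lceil n^{3/4}\rceil$ and $\delta=n^{-5/4}$, and take

$$R=\frac{n}{\omega^{n-d}\,T_d(\omega)} .$$

Here $Z$ is constant and $P$ has only real roots, so Sec. IV gives a chain. We split the frequency axis into three regions.

1. For $|\omega|\le1$, we have $|R|\ge n$ and
$$f=2(n-d)\ln(1/|\omega|)+2\ln n-\ln T_d^2+O(n^{-2}).$$
The substitution $\omega=\cos\phi$ gives $0\le-\int_{-1}^1\ln T_d^2\,d\omega\le2\pi\ln2$. This region contributes $O(n^{-2})$ to $\epsilon$.
2. For $1<|\omega|\le1+\delta$, we have $|R|\le n$. This region contributes $O(\delta\ln n)$ to the moments and $O(\delta)$ to $\epsilon$.
3. For $|\omega|>1+\delta$, we have $|T_d|\ge\frac12e^{d\sqrt\delta}\ge\frac12e^{n^{1/8}}$. All contributions are smaller than any power of $1/n$.

It follows that

$$\mu_0=\frac{2n}\pi+O(n^{3/4}),\qquad\mu_2=\frac{2n}{9\pi}+O(n^{3/4}),\qquad\epsilon=O(n^{-5/4}).$$

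Inserting these into Eq. (S14) gives the first formula of Eq. (13).

It remains to check that no coupling exceeds $g_a=g_1=g_{n-1}$. Put $\alpha=\mu_2/\kappa$ and $\beta=\mu_4/\kappa$. The Cauchy–Schwarz inequality gives $\beta\ge\alpha^2$. Since $f$ is even,

$$F\equiv i\ln r=\frac\kappa\omega\Big(1+\frac\alpha{\omega^2}+\frac\beta{\omega^4}+\cdots\Big),$$

and Eq. (S2) gives

$$X=\frac\kappa2\cot\frac F2=\omega-\frac{\alpha+\kappa^2/12}{\omega}-\frac{\beta-\alpha^2+\kappa^2\alpha/12+\kappa^4/720}{\omega^3}+\cdots .$$

Compare this with the continued fraction $X=\omega-g_1^2/(\omega-h_{22}-g_2^2/\omega-\cdots)$. We obtain $h_{22}=0$ and

$$g_1^2g_2^2\ \ge\ \frac{\kappa^2\alpha}{12}+\frac{\kappa^4}{720}\ \ge\ \frac{\kappa^2}{60}\,g_1^2 .$$

So $g_2^2\ge\kappa^2/60$. The same argument at the other port gives $g_{n-2}^2\ge\kappa^2/60$.

Let $n\ge5$ and $2\le j\le n-2$. At least one of the indices $2$ and $n-2$ differs from $j$. Using Eq. (S12), together with $\sum_lz_l^2\le d$ and $g_a^2\ge\kappa^2/12$, we find

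$$g_j^2\le\frac{\kappa^2}4+\frac d2-2g_a^2-\frac{\kappa^2}{60}\le g_a^2+\frac d2-\frac{\kappa^2}{60}.$$

The right side is below $g_a^2$ for large $n$, because $\kappa\sim2n/\pi$.

**Networks.** Take $P=\omega^n$ and $R=n^{-3}\omega^{-2}U_{n-2}(1/\omega)$.

For $|\omega|\ge1$, we have $|R|\le n^{-2}\omega^{-2}$. This region contributes $O(n^{-4})$ to $\mu_0$, $\mu_2$, and $\epsilon$.

For $|\omega|<1$, write $1/|\omega|=\cosh\tau$. Then $e^{(n-2)\tau}\le|U_{n-2}|\le n\,e^{(n-2)\tau}$, so

$$f=2(n-2)\tau+O\big(\ln(n/|\omega|)\big).$$

Using $\int_{-1}^1\tau\,d\omega=\pi$ and $\int_{-1}^1\omega^2\tau\,d\omega=\pi/6$, we get

$$\mu_0=n+O(\ln n),\qquad\mu_2=\frac n6+O(\ln n).$$

For $|\omega|\le1-n^{-3/2}$, we have $\tau\ge\sqrt{1-\omega^2}\ge n^{-3/4}$, so $|R|$ exceeds every power of $n$. Hence $\epsilon=O(n^{-3/2})$, and Eq. (S14) gives the second formula of Eq. (13).

Finally, $|h_{1n}|\le n^{-3}/\kappa$ and $3\mu_2/\mu_0\to1/2$. Equation (S13) shows that no coupling exceeds $g_a$ for large $n$.
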